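\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tsp}{\mathrm{tsp}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\cF}{\mathcal{F}}

\title{An Optimal $1.5$-Approximation for\\ Unsplittable Capacitated Vehicle Routing on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the unsplittable capacitated vehicle routing problem (UCVRP) on trees is an edge-weighted rooted tree in which some vertices, the terminals, carry demands in $(0,1]$. The terminals are to be divided among tours from the root, each serving a demand of at most $1$, so as to minimize the total length. No ratio below $1.5$ is achievable unless $\mathrm{P}=\mathrm{NP}$, and Mathieu and Zhou [ICALP 2023] achieved the ratio $1.5+\eps$ for every fixed $\eps>0$.

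We close the gap with a deterministic polynomial time $1.5$-approximation algorithm. The ratio follows from a finer guarantee. In time $f(\eps)$ times a fixed polynomial, we find a solution no more expensive than an optimal one in which every edge used by $k\ge 2$ tours is paid for $\max\{k+1,(1+\eps)k\}$ times instead of $k$ times. In particular, its cost is at most $1+\eps$ times the optimum plus the length of one traveling salesman tour. Unless $\mathrm{P}=\mathrm{NP}$, the term $k+1$ cannot be lowered for any $k\ge2$, and the term $(1+\eps)k$ cannot be replaced by $k+O(k^\gamma)$ for any $\gamma<1$.
\end{abstract}

\section{Introduction}

The input of the \emph{unsplittable capacitated vehicle routing problem (UCVRP)} on \emph{trees} is a tree with nonnegative edge weights $w(e)$, a root called the \emph{depot}, and a set of \emph{terminals} with \emph{demands} in $(0,1]$. A solution is a collection of tours that leave the depot and return to it. Each terminal is served in full by one tour, and each tour serves a total demand of at most $1$. We look for a solution of minimum total length, and we write $\opt$ for that length.

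The problem contains bin packing, so a ratio below $1.5$ is NP-hard to obtain~\cite{GW81}. Labb\'e, Laporte, and Mercure~\cite{LLM91} gave a $2$-approximation in 1991. Three decades later, Mathieu and Zhou~\cite{MZ25} gave a $(1.5+\eps)$-approximation, which to our knowledge is the best result so far. Their algorithm runs in time $n^{O_\eps(1)}$ on trees with $n$ vertices, so it does not settle whether the ratio $1.5$ itself can be reached. We show that it can.

\begin{theorem}\label{thm:main}
The unsplittable capacitated vehicle routing problem on trees has a deterministic polynomial time $1.5$-approximation algorithm.
\end{theorem}

This determines the best possible ratio on trees. It also does so on \emph{paths}, where the same lower bound holds and the previous ratio was again $1.5+\eps$~\cite{MZ25}.

We derive Theorem~\ref{thm:main} from a statement that says on which edges the loss occurs. The \emph{load} $\ell_S(e)$ of an edge $e$ in a solution $S$ is the number of tours of $S$ that use $e$. Given a function $g$ with $g(0)=0$, we say that an algorithm has \emph{load guarantee} $g$ if the cost of its output is at most
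\[
\sum_e 2w(e)\cdot g(\ell_S(e))\qquad\text{for every feasible solution } S.
\]
A $\rho$-approximation is the same as the load guarantee $g(k)=\rho k$. Let $|I|$ denote the size of the input.

\begin{theorem}\label{thm:load}
For any $\eps\in(0,1]$, there is a deterministic algorithm for the UCVRP on trees with load guarantee
\[
g(1)=1,\qquad g(k)=\max\{k+1,\,(1+\eps)k\}\quad\text{for }k\ge2 .
\]
Its running time is $f(\eps)\cdot|I|^{O(1)}$, where $f(\eps)=2^{2^{O(\eps^{-2}\log(2/\eps))}}$ and the exponent of $|I|$ does not depend on $\eps$.
\end{theorem}

For $\eps=1/2$ we have $g(k)\le 1.5k$ for all $k$, which gives Theorem~\ref{thm:main}. The constant $f(1/2)$ is enormous, and we make no claim of practicality. We may also let $\eps$ decrease with $n$. Taking $\eps=\min\{1/2,(\log\log n)^{-1/3}\}$ keeps the running time polynomial. Since loads are at most $n$, we obtain the following, where $\tsp$ is the length of a shortest tour through the depot and all terminals.

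\begin{corollary}\label{cor:asymptotic}
A single polynomial time algorithm has a load guarantee $g(k)=k+o(k)$ and returns a solution of cost at most $\min\{1.5\cdot\opt,\ (1+o(1))\cdot\opt+\tsp\}$.
\end{corollary}

Both terms of the maximum in Theorem~\ref{thm:load} are needed.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm for the UCVRP on trees has a load guarantee $g$ such that
\begin{enumerate}
\item $g(k)<k+1$ for some $k\ge2$; or
\item $g(k)\le k+Ck^\gamma$ for all $k\geq 1$, for some constants $C\ge1$ and $0\le\gamma<1$.
\end{enumerate}
\end{theorem}

The first part is the classical reduction from Partition. The second part separates trees from bin packing, where $k$ bins can be approximated by $k+O(\log k)$ bins~\cite{HR17}. Both are proved in Appendix~\ref{sec:hardness}.

\subsection{Related Work}

\paragraph{Equal demands on trees.}
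With equal demands, Becker and Paul~\cite{BP19} gave an approximation scheme that slightly violates the capacity. Jayaprakash and Salavatipour~\cite{JS23} avoided the violation in quasi-polynomial time, and Mathieu and Zhou~\cite{MZ23} did so in polynomial time. Our method gives another proof of the last result (Remark~\ref{rmk:unary}).

\paragraph{Paths and bin packing.}
On a path with the depot at one end, the UCVRP is the problem of scheduling jobs of different sizes on one batch machine~\cite{Uzs94}. It is also known as the train delivery problem, for which asymptotic approximation schemes exist~\cite{DMM10,Rot12}. A recent preprint~\cite{OAI26} shows that bin packing is NP-hard to approximate within any additive constant. That result implies the case $\gamma=0$ of the second part of Theorem~\ref{thm:hard}; our proof does not use it.

\paragraph{Other metrics.}
For general metrics, the constant ratio of Altinkemer and Gavish~\cite{AG87} has been improved in a series of papers~\cite{BTV23,FMRS22,ZX26,Wan26}. In the Euclidean plane, Grandoni, Mathieu, and Zhou~\cite{GMZ23} gave a $(2+\eps)$-approximation for the UCVRP, and an approximation scheme for equal demands was announced recently~\cite{FGMRS26}.

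\section{Overview of Techniques}

A $1.5$-approximation that raises the load of an edge from $2$ to $3$ has no slack left on that edge. If nearly all of the optimal cost lies on such edges, an error of $\eps\cdot\opt$ cannot be absorbed, however small $\eps$ is. The algorithm of~\cite{MZ25} makes errors of this kind in several places, including the reduction to bounded distances, the height reduction, and the simplification inside components. We use neither of the two reductions, and we charge every multiplicative error to edges of large load.

\subsection{Preprocessing}
An edge is \emph{light} if the demand below it is at most a large constant $K$, and \emph{heavy} otherwise. We group the terminals into \emph{bundles} of demand $\Theta(K)$, in the spirit of the clusters of~\cite{BP19} and the components of~\cite{MZ23}. We then group the bundles into \emph{districts}, each made of many bundles and represented by a vertex called its \emph{hub} (Section~\ref{sec:decomposition}).

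\subsection{Solutions Within Each Bundle}
For each bundle we list a small number of ways to split it into \emph{pieces}. The Local Theorem (Theorem~\ref{thm:local}) states that any local solution can be imitated by one on the list. The price is one more tour on the light edges of load at least $2$, and nothing else.

The plan comes from the Local Theorem of Mathieu and Zhou~\cite{MZ25}: cut the subtree into cells, give each cell to one tour, and collect the excess in one extra tour. What is new is that discretizing the cells costs nothing. The delicate cells are those in which the load drops to $1$. The upper part of such a cell is allowed load $3$, but we serve it with load $2$. The largest of these savings pays for the discretization in all the cells of the bundle.

\subsection{Assembling the Tours}
We replace the dynamic program of~\cite{MZ25} by a linear program that simultaneously splits the bundles and packs the pieces into tours (Section~\ref{sec:lp}). It pays for light edges exactly, but it lets a tour collect a piece at the hub of its district. Pieces of one district then differ only in size. We can therefore round the program using linear grouping~\cite{FL81} and the argument of Beck and Fiala~\cite{BF81} (Section~\ref{sec:rounding}). Linear grouping was used on trees in~\cite{JS23,MZ23}, and discrepancy was used for bin packing and train delivery in~\cite{EPR13,Rot12}.

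The rounding never increases the load of a light edge. On a heavy edge its relative error is small, unless the demand below the edge is in a certain window just above $K$. By trying several values of $K$, as in the shifting technique~\cite{Bak94}, we make the edges in that window negligible (Section~\ref{sec:algorithm}).

\begin{remark}
We use throughout that the cost of a tour is determined by the subtrees that it enters. We do not know whether the ratio $1.5$, or even $1.5+\eps$, is achievable in the plane or in graphs of bounded treewidth.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $T$ be the tree and $r$ the depot. By scaling, the edge weights are integers. By deleting subtrees without terminals and adding edges of weight $0$, we may assume that every vertex has at most two children and that the terminals are exactly the leaves. These operations do not affect load guarantees with $g$ nondecreasing. Let $n$ be the number of vertices. For a set $X$ of terminals, $d(X)$ is its total demand.

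We name each edge after its lower endpoint. For a vertex $v$, let $T_v$ be the subtree rooted at $v$, let $N_v$ be the set of terminals in $T_v$, and let $D(v)=d(N_v)$. Let $c(v)$ be twice the weight of the edge from $v$ to its parent, with $c(r)=0$. Every vertex counts as an ancestor of itself.

\begin{definition}[load]
For a family $S$ of disjoint sets of terminals, $\ell_S(v)$ is the number of sets in $S$ that meet $N_v$.
\end{definition}

We identify a tour with the set of terminals that it serves. A feasible solution is then a partition $S$ of the terminals into sets of demand at most $1$, and
\[
\cost(S)=\sum_v c(v)\,\ell_S(v),\qquad \ell_S(v)\ge D(v)\ \text{ for all }v .
\]
Define $h(1)=1$ and $h(k)=k+1$ for $k\ge2$.

\paragraph{Parameters.}
Let $\alpha=1/(2\lceil 38/\eps\rceil)$, so that $1/(2\alpha)$ is an integer and $76\alpha\le\eps$. Let $K\ge1/\alpha$ be an integer, chosen in Section~\ref{sec:algorithm}, and set
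\[
M=3K/\alpha,\qquad L=\alpha^{-4}.
\]
A vertex $v\ne r$ is \emph{light} if $D(v)\le K$ and \emph{heavy} otherwise.

\section{Two-Level Decomposition of the Tree}\label{sec:decomposition}

We apply one procedure twice. Its input is a threshold $W$ and a set of weighted objects, at most one per vertex. It scans $T$ from the leaves upward. At a vertex $v$, it takes the union $U$ of the object at $v$, if any, and of the sets passed up by the children of $v$. If the weight of $U$ exceeds $W$, or if $v=r$ and $U\neq\emptyset$, then $U$ becomes a \emph{group formed at $v$} and nothing is passed up. Otherwise $U$ is passed to the parent of $v$. A set that is passed up has weight at most $W$ and ends up inside a single group.

\begin{definition}[bundles and districts]
Run the procedure on the terminals, weighted by their demands, with $W=K$. The groups are the \emph{bundles}, and the vertex at which a bundle is formed is its \emph{anchor}. Run it again on the bundles, each placed at its anchor with weight $1$, with $W=L$. The groups are the \emph{districts}, and the vertex at which a district is formed is its \emph{hub}. The hub of a bundle is the hub of its district.
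\end{definition}

The hub of a bundle is an ancestor of all its terminals.

\begin{lemma}\label{lem:decomposition}
The decomposition has the following properties.
\begin{enumerate}
\item A bundle has demand at most $2K$. A district has at most $3L$ bundles.
\item Every anchor or hub other than $r$ is heavy. If $v$ is light, then $N_v$ is contained in one bundle.
\item If $v$ is heavy, then $T_v$ contains at most $D(v)/K$ anchors and at most $D(v)/(KL)$ hubs.
\item If $v$ is heavy, then at most $2\min\{L,D(v)/K\}$ bundles meet $N_v$ and have their hub outside $T_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex receives at most two sets, and terminals are leaves. So a bundle has demand at most $2K$, and a district has at most $2L+1$ bundles.

A bundle formed at a vertex other than $r$ has demand more than $K$, and a district formed at such a vertex has more than $L$ bundles. This gives Property~3 and the first half of Property~2. If $v$ is light, then $T_v$ contains no anchor, so all of $N_v$ is passed up by $v$ and ends up in one bundle.

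For Property~4, at most one bundle meets $N_v$ and has its anchor outside $T_v$, namely the one containing the terminals passed up by $v$. The bundles with anchor in $T_v$ and hub outside $T_v$ are those passed up by $v$ in the second run. There are at most $\min\{L,D(v)/K\}$ of them, and this minimum is at least $1$.
\end{proof}

\section{Simplifying the Local Solution}\label{sec:local}

Fix a bundle $B$. Let $T_B$ be the union of the paths from the terminals of $B$ to its anchor. For $v\in T_B$, let $B_v=B\cap N_v$, and let $c_B(v)=c(v)$ if $v$ is light and $c_B(v)=0$ otherwise. By Lemma~\ref{lem:decomposition}, every light vertex $v$ lies in exactly one tree $T_B$, and $B_v=N_v$ for that bundle.

\begin{definition}[splitting]
A \emph{splitting} of $B$ is a partition $F$ of $B$ into at most $M$ nonempty \emph{pieces}, each of demand at most $1$. Its cost is $\cost(F)=\sum_{v\in T_B}c_B(v)\,\ell_F(v)$.
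\end{definition}

\begin{theorem}[Local Theorem]\label{thm:local}
In time $2^{O(M^5)}|I|^{O(1)}$, we can compute a family $\cF_B$ of splittings of $B$ with the following property. For every partition $P=\{P_1,\dots,P_m\}$ of $B$ into $m<M$ sets of demand at most $1$, there is a splitting $F\in\cF_B$, consisting of the nonempty sets among some sets $P'_0,P'_1,\dots,P'_m$, such that:
\begin{enumerate}
\item $d(P'_i)\le d(P_i)$ for each $i\in[1,m]$;
\item $\cost(F)\le\sum_{v\in T_B}c_B(v)\,h(\ell_P(v))$.
\end{enumerate}
\end{theorem}

\subsection{Decomposition of a Bundle Into Cells}

Let $\delta=1/(4M)$, $\eta=1/(2M^3)$, and $\kappa=M^4$. The \emph{skeleton} is the subtree of $T_B$ formed by the anchor and the vertices $v$ with $d(B_v)>\delta$. It has at most $2K/\delta\le M^2$ leaves.

For a skeleton vertex $v$, let $G(v)$ be the set of terminals of $B$ whose deepest ancestor in the skeleton is $v$. These sets partition $B$. If $v$ is a terminal, then $G(v)=\{v\}$. Otherwise $G(v)$ is the union of the sets $B_u$ over the children $u$ of $v$ outside the skeleton, so $d(G(v))\le2\delta$. For a set $Z$ of skeleton vertices, let $G(Z)=\bigcup_{v\in Z}G(v)$.

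A \emph{chain vertex} is a skeleton vertex with exactly one child in the skeleton. We partition the skeleton into \emph{cells}. Each skeleton vertex that is not a chain vertex forms a cell by itself. Each maximal path of chain vertices is cut from the top down: a cell $Z$ starts with the next vertex, and is extended for as long as $d(G(Z))\le\eta$ holds after the extension.

\begin{fact}\label{fact:cells}
There are at most $\kappa$ cells. A cell $Z$ with two or more vertices consists of chain vertices and has $d(G(Z))\le\eta$. Every cell $Z$ other than a terminal has $d(G(Z))\le2\delta$.
\end{fact}

\begin{proof}
The last two statements follow from the construction and $\eta\le2\delta$. Fewer than $2M^2$ skeleton vertices are not chain vertices, and each maximal path of chain vertices lies directly above a different one of them. Two consecutive cells on such a path have total demand more than $\eta$, so a path of demand $x$ is cut into at most $2x/\eta+1$ cells. In total there are at most $4M^2+4K/\eta=4M^2+8KM^3\le M^4$ cells.
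\end{proof}

\subsection{Construction of $\cF_B$}

Write a cell as $Z=(v_1,\dots,v_q)$, from top to bottom. Its \emph{prefix costs} are $t_Z(j)=c_B(v_1)+\dots+c_B(v_j)$ for $j\in[0,q]$.

We label the terminals of $B$ with integers in $[0,M-1]$. First we choose a number $\theta$ among the at most $n+1$ prefix costs of all the cells. Then, for each cell $Z$, we choose a label $i$ and one of two rules.
\begin{itemize}
\item \emph{Whole rule.} All of $G(Z)$ gets label $i$.
\item \emph{Cut rule}, with an integer parameter $k\in[0,\kappa]$. Let $j'$ be the largest index with $t_Z(j')\le k\theta/\kappa$. The sets $G(v_1),\dots,G(v_{j'})$ get label $0$, and the rest of $G(Z)$ gets label $i$.
\end{itemize}
The family $\cF_B$ consists of those resulting partitions in which each label has demand at most $1$. There are at most $(n+1)(M(\kappa+2))^\kappa$ choices, which gives the running time.

\subsection{Construction of $F$}

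Let $P$ be as in the theorem. For $v\in T_B$, let $\lambda(v)=\{i: P_i\cap B_v\neq\emptyset\}$. This set is nonempty, it has $\ell_P(v)$ elements, and it can only shrink as $v$ moves down. A cell is
\begin{itemize}
\item \emph{uniform} if $\lambda$ takes a single value $\lambda(Z)$ on it;
\item \emph{critical} if it is not uniform and its bottom vertex has $|\lambda|=1$;
\item \emph{mixed} otherwise.
\end{itemize}
We label the terminals in three steps, and we let $P'_i$ be the set of terminals with label $i$.

\paragraph{Step 1: Uniform cells.}
We use the extreme point argument of Lenstra, Shmoys, and Tardos~\cite{LST90}. Let $Z$ range over the uniform cells with $G(Z)\ne\emptyset$. Consider the following system in variables $z_{Z,i}\ge0$ for $i\in\lambda(Z)$:
\[
\sum_{i}z_{Z,i}=1\quad\text{for each }Z,\qquad
\sum_Z d(G(Z))\,z_{Z,i}\le\sum_Z d(P_i\cap G(Z))\quad\text{for each }i\in[1,m].
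\]
It has the solution $z_{Z,i}=d(P_i\cap G(Z))/d(G(Z))$. Take an extreme point. Its number of nonzero variables is at most the number of constraints, so at most $m$ cells have two or more nonzero variables. We call those cells \emph{shared}. If $Z$ is shared, then $G(Z)$ gets label $0$. Otherwise $G(Z)$ gets the label $i$ with $z_{Z,i}=1$.

\paragraph{Step 2: Mixed cells.}
If $Z$ is mixed, then $G(Z)$ gets label $0$.

\paragraph{Step 3: Critical cells.}
Let $Z=(v_1,\dots,v_q)$ be critical. There are an index $j_Z\in[1,q-1]$ and a label $i_Z$ such that $|\lambda(v_s)|\ge2$ for $s\le j_Z$ and $\lambda(v_s)=\{i_Z\}$ for $s>j_Z$. Let $\theta$ be the maximum of $t_Z(j_Z)$ over the critical cells, or $0$ if there are none.

To each critical cell $Z$ we apply the cut rule, with label $i_Z$ and with the smallest $k\ge 0$ such that $k\theta/\kappa\ge t_Z(j_Z)$. Note that $k\le\kappa$. The resulting index $j'_Z$ satisfies
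\begin{equation}\label{eq:cut}
j'_Z\ge j_Z\qquad\text{and}\qquad t_Z(j'_Z)-t_Z(j_Z)\le\theta/\kappa .
\end{equation}

\subsection{Analysis of the Cost of $F$}

\begin{lemma}\label{lem:loads}
Let $v\in T_B$. If $v$ is the $s$-th vertex of a critical cell $Z$, then
\[
\ell_F(v)\le h(\ell_P(v))-1\ \text{ if } s\le j_Z,\qquad
\ell_F(v)\le h(\ell_P(v))+1\ \text{ if } j_Z<s\le j'_Z .
\]
In all other cases, $\ell_F(v)\le h(\ell_P(v))$.
\end{lemma}

\begin{proof}
For each skeleton vertex $u$, all of $G(u)$ gets the same label, and this label is in $\lambda(u)\cup\{0\}$. If $v$ is outside the skeleton, then $B_v$ is contained in one set $G(u)$, so $\ell_F(v)=1$.

Let $v$ be in the skeleton, and let $Z$ be its cell. Then $B_v$ is the union of the sets $G(u)$ over the skeleton vertices $u\in T_v$. Hence
\begin{equation}\label{eq:labels}
\text{every terminal of $B_v$ has a label in }\lambda(v)\cup\{0\}.
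\end{equation}

\emph{Case 1: $\ell_P(v)\ge2$.} By~\eqref{eq:labels}, $\ell_F(v)\le \ell_P(v)+1=h(\ell_P(v))$. Suppose moreover that $Z$ is critical, so that $s\le j_Z$. By Fact~\ref{fact:cells}, $Z$ consists of chain vertices. Thus $B_v\subseteq G(Z)\cup B_u$, where $u$ is the bottom vertex of $Z$. By Step~3 and by~\eqref{eq:labels} applied to $u$, only the labels $0$ and $i_Z$ occur in $B_v$. So $\ell_F(v)\le2\le h(\ell_P(v))-1$.

\emph{Case 2: $\ell_P(v)=1$.} By~\eqref{eq:labels}, $\ell_F(v)\le2=h(\ell_P(v))+1$. Every cell other than $Z$ that meets $T_v$ is contained in $T_v$. Such a cell is uniform with $|\lambda|=1$, so it is not shared and does not use label $0$. The cell $Z$ is either critical, or uniform and not shared. Therefore label $0$ occurs in $B_v$ only if $Z$ is critical and $j_Z<s\le j'_Z$. Otherwise $\ell_F(v)=1$.
\end{proof}

By Lemma~\ref{lem:loads} and~\eqref{eq:cut},
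\[
\cost(F)-\sum_{v\in T_B}c_B(v)\,h(\ell_P(v))
\le\sum_{Z\text{ critical}}\big(t_Z(j'_Z)-t_Z(j_Z)\big)-\sum_{Z\text{ critical}}t_Z(j_Z)
\le\kappa\cdot\frac\theta\kappa-\theta=0 .
\]
This is the second property in Theorem~\ref{thm:local}.

\subsection{Feasibility}

Let $i\ge1$. By Step~1, the demand with label $i$ in the uniform cells is at most the demand of $P_i$ in those cells. In the other cells, a terminal with label $i$ belongs to $P_i$, because $j'_Z\ge j_Z$. Hence $d(P'_i)\le d(P_i)\le1$, which is the first property.

It remains to bound $d(P'_0)$. A shared cell has $|\lambda(Z)|\ge2$, so it is not a terminal. By Fact~\ref{fact:cells}, the shared cells contribute at most $2\delta m\le1/2$.

Each cell that is not uniform contains a vertex at which $\lambda$ is strictly smaller than at its parent. A root-to-leaf path of the skeleton has fewer than $M$ such vertices, so there are at most $M^3$ such cells. Each has at least two vertices, so together they contribute at most $M^3\eta=1/2$.

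Thus $d(P'_0)\le1$. The labeling was obtained by the whole rule and the cut rule, so $F\in\cF_B$. This proves Theorem~\ref{thm:local}.

\section{Combining Local Solutions}\label{sec:lp}

From now on, a \emph{piece} is a piece of a splitting in some family $\cF_B$, and pieces of different splittings are regarded as different objects. The hub of a piece $p$ is the hub of its bundle, and its \emph{size} is $s(p)=\max\{d(p),\alpha\}$.

\begin{definition}[pattern]
A \emph{pattern} $C$ is a multiset of pieces of total size at most $1$. Let $m_C(p)$ be the multiplicity of $p$ in $C$. The pattern \emph{pays for} a vertex $v\ne r$ if $T_v$ contains the hub of a piece of $C$. Its cost, $\cost(C)$, is the sum of $c(v)$ over the vertices that it pays for.
\end{definition}

A pattern has at most $1/\alpha$ elements, and it pays for heavy vertices only. Consider the linear program
\begin{equation}\label{eq:lp}
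\begin{aligned}
\text{minimize}\quad&\sum_B\sum_{F\in\cF_B}\cost(F)\,y_F+\sum_C\cost(C)\,x_C\\
\text{subject to}\quad&\sum_{F\in\cF_B}y_F=1&&\text{for each bundle }B,\\
&\sum_C m_C(p)\,x_C\ge y_F&&\text{for each splitting $F$ and each }p\in F,\\
&x,y\ge0 .
\end{aligned}
\end{equation}
Let $\lp^+$ be the optimal value of the program obtained from~\eqref{eq:lp} by multiplying the cost of every pattern by $1+\alpha$.

\begin{theorem}\label{thm:lp}
For every feasible solution $S$,
\[
\lp^+\le\sum_{v\text{ light}}c(v)\,h(\ell_S(v))+(1+6\alpha)\sum_{v\text{ heavy}}c(v)\,\ell_S(v).
\]
\end{theorem}

\begin{proof}
Let $H=\sum_{v\text{ heavy}}c(v)\ell_S(v)$. We construct a feasible solution of~\eqref{eq:lp}.

\emph{Choosing the splittings.} For a bundle $B$, start from the nonempty sets $X\cap B$ with $X\in S$. Those of demand at least $\alpha$ are the \emph{large} parts. Among the others, keep uniting two sets of demand less than $\alpha$ for as long as possible. This leaves \emph{merged} parts, of demand in $[\alpha,2\alpha)$, and at most one \emph{leftover} part, of demand less than $\alpha$.

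The resulting partition $P$ of $B$ has at most $2K/\alpha+1<M$ parts, and $\ell_P(v)\le\ell_S(v)$ for all $v$. Let $F$ be given by Theorem~\ref{thm:local}, and set $y_F=1$. Over all bundles, the chosen splittings cost at most $\sum_{v\text{ light}}c(v)h(\ell_S(v))$.

If $P_i$ is large or merged and $P'_i\ne\emptyset$, then $s(P'_i)\le d(P_i)$. We call the piece $P'_i$ large or merged accordingly.

\emph{Covering the exceptional pieces.} Each chosen splitting has at most two other pieces: $P'_0$ and the piece corresponding to the leftover part. For each of them, we put weight $1$ on the pattern consisting of that piece alone. By Lemma~\ref{lem:decomposition}, at most $2D(v)/K\le2\alpha\ell_S(v)$ of these patterns pay for a given heavy vertex $v$. So they cost at most $2\alpha H$.

\emph{Covering the large and the merged pieces.} Fix a tour $X\in S$. Let $\Lambda$ be the set of large pieces $P'_i$ with $P_i\subseteq X$, and let $b=1-\sum_{p\in\Lambda}s(p)$. For each merged piece $p=P'_i$, let $\varphi_{X,p}=d(X\cap P_i)/d(P_i)$. Since $d(X)\le1$, we have $\sum_p\varphi_{X,p}\,s(p)\le b$.

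For each $p$ with $\varphi_{X,p}>0$, let $\rho_p=\varphi_{X,p}\,s(p)/b$, so that $\sum_p\rho_p\le1$. We add
\begin{itemize}
\item weight $\rho_p$ to the pattern made of $\Lambda$ and $\lfloor b/s(p)\rfloor$ copies of $p$, for each such $p$;
\item weight $2\alpha\rho_p$ to the pattern made of $1/(2\alpha)$ copies of $p$, for each such $p$;
\item weight $1-\sum_p\rho_p$ to the pattern $\Lambda$.
\end{itemize}
Each piece of $\Lambda$ is covered exactly once. Each such $p$ is covered $\rho_p(\lfloor b/s(p)\rfloor+1)\ge\varphi_{X,p}$ times. Since $\sum_{X}\varphi_{X,p}=1$, doing this for all $X\in S$ gives a feasible solution.

The patterns used for $X$ have total weight at most $1+2\alpha$. Their pieces come from bundles that meet $X$, so they pay only for heavy vertices $v$ with $X\cap N_v\ne\emptyset$. Over all $X$, they cost at most $(1+2\alpha)H$.

Altogether the patterns cost at most $(1+4\alpha)H$, and $(1+\alpha)(1+4\alpha)\le1+6\alpha$.
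\end{proof}

The program~\eqref{eq:lp} has many variables, but it can be solved approximately by the method of Karmarkar and Karp~\cite{KK82}. The next lemma is proved in Appendix~\ref{sec:solve}.

\begin{lemma}\label{lem:solve}
In time polynomial in $|I|$, $1/\alpha$, and the number of pieces, we can compute a feasible solution of~\eqref{eq:lp} whose value $\zeta$ satisfies $\lfloor\zeta\rfloor\le\lp^+$.
\end{lemma}

\section{Rounding Theorem}\label{sec:rounding}

\begin{theorem}[Rounding Theorem]\label{thm:round}
Given a feasible solution $(x,y)$ of~\eqref{eq:lp} of value $\zeta$, we can compute, in time polynomial in $|I|$ and the size of $(x,y)$, a feasible solution $\hat S$ of the UCVRP with
\[
\cost(\hat S)\le\lfloor\zeta\rfloor+63\alpha\sum_{v\text{ heavy}}c(v)D(v)+\frac6\alpha\sum_{v:\ K<D(v)\le K/\alpha^6}c(v)D(v).
\]
\end{theorem}

We use a standard variant of the rounding theorems of Beck and Fiala~\cite{BF81} and Karp et al.~\cite{KLRTVV87}. We include its proof for completeness.

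\begin{lemma}\label{lem:bf}
Let $J$ be a finite set partitioned into blocks, and let $z\in[0,1]^J$ sum to $1$ on each block. Let $A$ be a nonnegative matrix with columns indexed by $J$ and column sums at most $M$. For any linear cost function, we can compute in polynomial time a vector $\hat z\in\{0,1\}^J$ that sums to $1$ on each block, costs no more than $z$, and satisfies $\|A\hat z-Az\|_\infty\le2M$.
\end{lemma}

\begin{proof}
We maintain a vector $z'$, initially $z$. Let $J'$ be the set of its fractional coordinates, and call a row \emph{active} if its entries in $J'$ sum to more than $2M$. We keep the invariant that $z'$ sums to $1$ on each block and that $Az'$ agrees with $Az$ on the active rows.

Suppose that $J'\ne\emptyset$. There are fewer than $|J'|/2$ active rows. At most $|J'|/2$ blocks meet $J'$, since a block cannot have exactly one fractional coordinate. With the coordinates outside $J'$ fixed, the invariant thus imposes fewer than $|J'|$ equations on $|J'|$ variables in $[0,1]$. Replace $z'$ by a cheapest extreme point of this polytope. The cost does not increase, and at least one more coordinate becomes integral.

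Repeat until $z'$ is integral. At the first moment when a row is not active, it still has its original value. Afterwards its value changes by at most $2M$.
\end{proof}

\subsection{Construction of $\hat S$}

\paragraph{Step 1: Forming classes.}
The \emph{mass} of a piece $p\in F$ is $y_F\le1$. The pieces of one district have total mass at most $3LM$. Let $\Gamma=M/\alpha^2$. In each district, sort the pieces by nonincreasing size and cut the list into consecutive \emph{classes}. Each class has mass less than $\Gamma+1$, and each class except the last has mass at least $\Gamma$. A district has at most $3LM/\Gamma=3/\alpha^2$ classes besides its first one.

\paragraph{Step 2: Rounding the variables.}
For each class $Y$, consider the two linear forms
\[
\sum_F|F\cap Y|\,y_F\qquad\text{and}\qquad\sum_C\Big(\sum_{p\in Y}m_C(p)\Big)x_C .
\]
The first is the mass of $Y$, and the second is at least the mass of $Y$. Over all these forms, the coefficients of a variable $y_F$ sum to at most $M$, and those of a variable $x_C$ sum to at most $1/\alpha\le M$.

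We apply Lemma~\ref{lem:bf} with these forms as rows. Each bundle $B$ gives the block $\{y_F\}_{F\in\cF_B}$. Each pattern with $x_C>0$ gives a block of two variables: the fractional part of $x_C$, and a slack variable with zero cost and zero column. The integer part of $x_C$ stays fixed.

We obtain integers $(\hat x,\hat y)$ that select one splitting per bundle and change each form by at most $2M$. Their objective value is an integer that is at most $\zeta$, so it is at most $\lfloor\zeta\rfloor$. A piece is \emph{selected} if its splitting is selected. The selected pieces partition the terminals.

\paragraph{Step 3: Filling the tours.}
For each pattern $C$, open $\hat x_C$ tours. Each of them has $m_C(p)$ \emph{slots} for each piece $p$, and such a slot inherits the size, the hub, and the class of $p$.

In each district and for each $j\ge1$, match as many selected pieces of class $j+1$ as possible to distinct slots of class $j$. Each opened tour serves the pieces matched to its slots. Each unmatched selected piece is served by a tour of its own. Let $\hat S$ be the set of the resulting nonempty tours. (If $x_C>n$, we open only $n$ tours with pattern $C$; as there are at most $n$ selected pieces, the matchings are unaffected.)

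\subsection{Analysis of $\hat S$}

A piece is no larger than the slot to which it is matched, so $\hat S$ is feasible.

\begin{fact}\label{fact:unmatched}
Each district has at most $19\Gamma$ unmatched selected pieces.
\end{fact}

\begin{proof}
Each class has at most $\Gamma+1+2M$ selected pieces. Each class except the last has at least $\Gamma-2M$ slots. So the first class leaves at most $\Gamma+1+2M\le4\Gamma$ pieces unmatched. Each of the at most $3/\alpha^2$ other classes leaves at most $4M+1\le5M$.
\end{proof}

If $v$ is light, then $\ell_{\hat S}(v)\le\ell_F(v)$, where $F$ is the selected splitting of the bundle that contains $N_v$. So the light vertices cost at most $\sum_F\cost(F)\hat y_F$.

Now let $v$ be heavy. A tour of $\hat S$ that meets $N_v$ contains a selected piece $p$ that meets $N_v$. There are three cases.

\emph{Case 1: The hub of $p$ is in $T_v$, and $p$ is matched.} The slot of $p$ has the same hub, so the pattern of the tour pays for $v$. Over all heavy vertices, this case costs at most $\sum_C\cost(C)\hat x_C$.

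\emph{Case 2: The hub of $p$ is in $T_v$, and $p$ is unmatched.} By Fact~\ref{fact:unmatched} and Lemma~\ref{lem:decomposition}, the number of such pieces is at most
\[
19\Gamma\cdot\frac{D(v)}{KL}=57\alpha D(v).
\]

\emph{Case 3: The hub of $p$ is outside $T_v$.} By Lemma~\ref{lem:decomposition}, the number of such pieces is at most
\[
2M\min\{L,\,D(v)/K\}=\min\{6K/\alpha^5,\ 6D(v)/\alpha\}.
\]
This is at most $6\alpha D(v)$ if $D(v)>K/\alpha^6$, and at most $6D(v)/\alpha$ otherwise.

The light vertices and Case~1 together cost at most $\lfloor\zeta\rfloor$. Adding Cases~2 and~3 proves Theorem~\ref{thm:round}.

\section{The Algorithm}\label{sec:algorithm}

We now prove Theorem~\ref{thm:load}. Let $K_j=\alpha^{-(6j+1)}$. For each integer $j\in[0,\alpha^{-2}-1]$, the algorithm sets $K=K_j$ and does the following:
\begin{enumerate}
\item compute the bundles and the districts (Section~\ref{sec:decomposition});
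\item compute the family $\cF_B$ of each bundle $B$ (Theorem~\ref{thm:local});
\item solve the program~\eqref{eq:lp} approximately (Lemma~\ref{lem:solve});
\item round the result into a solution $\hat S$ (Theorem~\ref{thm:round}).
\end{enumerate}
It returns the cheapest of the solutions found.

\paragraph{Running time.}
In every iteration $M=2^{O(\eps^{-2}\log(2/\eps))}$. There are $2^{O(M^5)}n^{O(1)}$ pieces, and all steps are polynomial in this number and in $|I|$. This gives the stated bound.

\paragraph{Cost analysis.}
Let $S$ be any feasible solution, and let
\[
\Phi=\sum_{v:\ D(v)>1/\alpha}c(v)\,\ell_S(v).
\]
The $\alpha^{-2}$ intervals $(K_j,K_j/\alpha^6]$ are disjoint and lie above $1/\alpha$, and $D(v)\le\ell_S(v)$. So in some iteration,
\[
\sum_{v:\ K<D(v)\le K/\alpha^6}c(v)D(v)\le\alpha^2\Phi .
\]
Consider that iteration. Every heavy vertex has $D(v)>1/\alpha$. Theorem~\ref{thm:lp}, Lemma~\ref{lem:solve}, and Theorem~\ref{thm:round} give
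\begin{equation}\label{eq:final}
\cost(\hat S)\le\sum_{v\text{ light}}c(v)\,h(\ell_S(v))+\sum_{v\text{ heavy}}c(v)\,\ell_S(v)+(6+63+6)\,\alpha\Phi .
\end{equation}
We bound the coefficient of $c(v)$ on the right-hand side, for $v\neq r$ and $k=\ell_S(v)$.
\begin{itemize}
\item If $D(v)\le1/\alpha$, then $v$ is light and does not appear in $\Phi$. The coefficient is $h(k)\le g(k)$.
\item If $D(v)>1/\alpha$, then $k>1/\alpha$. The coefficient is at most $k+1+75\alpha k\le(1+76\alpha)k\le g(k)$.
\end{itemize}
Hence $\cost(\hat S)\le\sum_v c(v)\,g(\ell_S(v))$. This proves Theorem~\ref{thm:load}, and with it Theorem~\ref{thm:main}.

\begin{remark}\label{rmk:unary}
Suppose that all demands are multiples of $1/Q$ for an integer $Q$. For each vector of demands of fewer than $M$ parts, a cheapest splitting of a bundle with those demands can be found in time $(Q+1)^{O(M)}|I|^{O(1)}$. It suffices to run a dynamic program on $T_B$ that records the demand of each part in $B_v$. With these splittings as $\cF_B$, Theorem~\ref{thm:local} holds with $h(k)=k$, and \eqref{eq:final} gives a $(1+\eps)$-approximation. So there is a polynomial time approximation scheme whenever $Q$ is polynomially bounded. This includes the case of equal demands~\cite{MZ23}.
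\end{remark}

\appendix

\section{Hardness of Approximation}\label{sec:hardness}

We prove the two parts of Theorem~\ref{thm:hard}.

\subsection{Small Loads}

Fix $k\ge2$. Take an instance of Partition with positive integers $a_i\le t$ that sum to $2t$. Join the depot to a vertex $u$ by an edge of weight $1$. Attach to $u$, by edges of weight $0$, terminals of demands $a_i/t$ and $k-2$ further terminals of demand $1$. Then $k$ tours suffice if and only if the integers can be split evenly. An algorithm with $g(k)<k+1$ uses $k$ tours whenever this is possible, so it decides Partition.

\subsection{Large Loads}

We reduce from Numerical 3-Dimensional Matching, which is strongly NP-complete~\cite{GJ79}. The input consists of a target $t$ and three lists of $q$ positive integers, all polynomially bounded in $q$, with total sum $qt$. The question is whether they can be divided into $q$ triples of sum $t$, each with one integer from each list.

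\paragraph{The items.}
Let $R$ be the smallest positive integer with $R^{1-\gamma}>4Cq^\gamma$, and let $k=Rq$. Make $R$ copies of the input. An integer $a$ in copy $j\in[1,R]$ becomes an item with vector $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)$ equal to
\[
(3a-t,\ 1,\ j,\ j^2),\qquad(3a-t,\ 2,\ j,\ j^2),\qquad\text{or}\qquad(3a-t,\ -3,\ -2j,\ -2j^2),
\]
according as $a$ is in the first, second, or third list. Let $\beta$ be one more than three times the largest absolute value of a coordinate, and let $Q=12\beta^4$. The item has demand
\[
\big(4\beta^4+\sigma_0+\sigma_1\beta+\sigma_2\beta^2+\sigma_3\beta^3\big)/Q .
\]
Every demand is larger than $1/4$ and smaller than $1/2$. The $3k$ vectors sum to zero, so the total demand is $k$.

Call three items an \emph{exact triple} if their demands sum to $1$. By the choice of $\beta$, this happens if and only if their vectors sum to zero. The coordinate $\sigma_1$ then forces one item from each list. Their copies satisfy $j_1+j_2=2j_3$ and $j_1^2+j_2^2=2j_3^2$, so $j_1=j_2=j_3$. Finally, the coordinate $\sigma_0$ says that the three integers sum to $t$.

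Hence, in a yes-instance, the items can be divided into $k$ exact triples. In a no-instance, there are at most $R(q-1)=k-R$ disjoint exact triples.

\paragraph{The tree.}
Let $W=QR$, and let $m$ be the smallest positive integer with $m^{1-\gamma}>4CQk^\gamma$. Join the depot to a vertex $u$ by an edge of weight $W$. Join $u$ to $m$ \emph{branch} vertices by edges of weight $1$. Attach to each branch vertex its own copy of all $3k$ items, by edges of weight $0$. The instance has polynomial size. Below we count each edge once per tour, which halves all costs.

\paragraph{Yes-instances.}
There is a solution with load $mk$ on the top edge and load $k$ on each branch edge. By the choices of $R$ and $m$, the algorithm returns a solution of cost at most
\[
Wmk+mk+CW(mk)^\gamma+Cmk^\gamma<Wmk+mk+mR/4+mR/4 .
\]

\paragraph{No-instances.}
Consider any solution. The load of the top edge is $mk$ plus the total unused capacity of the tours. Each branch edge has load at least $k$.

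Suppose that a branch edge has load $\ell<k+R/2$. A tour serves at most three items, so at least $3k-2\ell>k-R$ tours serve three items of this branch. One of these triples is not exact. Its tour serves nothing else, so it leaves a capacity of at least $1/Q$ unused. This adds at least $W/Q=R$ to the cost of the top edge.

Thus each branch adds at least $R/2$ to the cost, on its own edge or on the top edge. The cost is at least $Wmk+mk+mR/2$, so the algorithm distinguishes yes-instances from no-instances.

\section{Proof of Lemma~\ref{lem:solve}}\label{sec:solve}

The dual of~\eqref{eq:lp} has a variable $\mu_B$ for each bundle and a variable $\pi_p\ge0$ for each piece. Write $\pi(C)=\sum_p m_C(p)\pi_p$. The dual maximizes $\sum_B\mu_B$ subject to
\[
\mu_B\le\cost(F)+\sum_{p\in F}\pi_p\quad\text{for all $B$ and }F\in\cF_B,\qquad
\pi(C)\le\cost(C)\quad\text{for all patterns }C .
\]

\paragraph{Approximate separation.}
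Given $\pi\ge0$, we either find a pattern with $\pi(C)>\cost(C)$, or conclude that $\pi(C)\le(1+\alpha)\cost(C)$ for all patterns.

Suppose that $\pi(C^*)>(1+\alpha)\cost(C^*)$ for some pattern $C^*$. By trying all possibilities, we may assume that we know $\pi^*=\max_{p\in C^*}\pi_p>0$. Discard the pieces with $\pi_p>\pi^*$, and let
\[
\tau=\frac{\alpha\pi^*}{2(n+1/\alpha)} .
\]
Round each $\pi_p$ down and each $c(v)$ up to a multiple of $\tau$. Before the rounding,
\[
\pi(C^*)-\cost(C^*)>\frac{\alpha}{1+\alpha}\,\pi(C^*)\ge\frac{\alpha\pi^*}{2}.
\]
The rounding lowers this difference by at most $(n+1/\alpha)\tau=\alpha\pi^*/2$. So $C^*$ still violates its constraint after the rounding. Conversely, a pattern that violates its rounded constraint violates the original one.

In units of $\tau$, the rounded profit and the rounded cost of $C^*$ are integers that are at most $2(n+1/\alpha)/\alpha^2$. For each vertex $v$ and each pair $(a,b)$ of integers in this range, we compute the minimum total size of a nonempty multiset of pieces with hubs in $T_v$ that has rounded profit $a$ and rounded cost $b$. Here only the vertices of $T_v$ are counted in the cost.

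The table of $v$ is computed from at most three tables: those of the children of $v$, and a knapsack table for the pieces with hub $v$. We combine one entry from each table in a nonempty subset of these, and we add the rounded value of $c(v)$ to the cost. At the root, we look for an entry with $a>b$ and size at most $1$. All of this takes polynomial time.

\paragraph{Ellipsoid method.}
For an integer $V$, run the ellipsoid method~\cite{GLS88} on the dual constraints together with $\sum_B\mu_B\ge V$. The pattern constraints are separated as above, and the others are checked directly. There are two outcomes.
\begin{itemize}
\item At some point no violated constraint is found, and we \emph{accept} $V$. The current point is feasible for the dual of the program that defines $\lp^+$, so $V\le\lp^+$.
\item The method finds that the polynomially many constraints generated are infeasible, and we \emph{reject} $V$. By duality, the program~\eqref{eq:lp} restricted to the generated patterns has a feasible solution of value less than $V$.
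\end{itemize}
The value $V=0$ is accepted, because the zero vector is feasible. Any $V>2n\sum_v c(v)$ is rejected, because arbitrary splittings and patterns with one piece show that $\lp^+\le2n\sum_v c(v)$.

Binary search finds an accepted $V$ such that $V+1$ is rejected. Solving the restricted program obtained for $V+1$ gives a feasible solution of value $\zeta<V+1$. Hence $\lfloor\zeta\rfloor\le V\le\lp^+$.

\end{document}
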